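# Exact late-time scaling at the many-body resonance transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonance model describes how a local perturbation destabilises a many-body localised chain, but its predictions rest on counting first-order resonances. We determine the late-time behaviour of its energy-conserving version rigorously, for Gaussian couplings of arbitrary strength and with resonances of all orders included. Near, at and beyond the transition, the time-averaged autocorrelator of a probe spin equals $B/\ell$ asymptotically. Here $B$ is an explicit constant and $\ell=\min\{L,\frac{\zeta}{2}\ln t,\frac{\xi}{2}\ln\xi\}$, with $\zeta$ the localisation length, $\xi$ the correlation length, and the last entry present only on the localised side. The probe therefore thermalises at the critical point, its memory decays as $1/\ln t$, and the order parameter vanishes as $1/(\xi\ln\xi)$. These laws differ from those previously proposed. We also prove that the coupling strength does not move the transition, and that near the transition the first-order exponent of the localised spectral function is exact.

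## I. Introduction

Strong disorder can prevent an interacting spin chain from thermalising [1]. The resulting many-body localised (MBL) phase is described by quasi-local conserved spins, or l-bits. Their existence has been established at very strong disorder under an assumption on level statistics [2,3]. Much less is known about how this description fails.

One route to failure is through many-body resonances [4,5]. In the resonance model (RM) of Crowley and Chandran [6], a probe spin is attached to a chain of l-bits, and the coupling decays on a localisation length $\zeta$. Counting first-order resonances gives a transition at $\zeta=\zeta_c$ and a correlation length $\xi\propto|\zeta-\zeta_c|^{-1}$. It also gives a spectral function $S(\omega)\sim\omega^{-1+\theta}$ in the localised phase. The count accounts for many features of short chains.

However, the count is uncontrolled once a typical state takes part in many resonances, and two questions remain open.

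The first concerns the critical point. With energy conservation, the kinetic equation of Ref. [6] gives correlations decaying as $(\ln t)^{-2}$, which the authors note is faster than the conservation law permits. They restore consistency with an energy-dependent localisation length, and then obtain a decay $(\ln t)^{-1/2}$ and an order parameter $\xi^{-1/2}$.

The second concerns feedback between resonances. Using approximate flow equations, Vanoni, Long and Chandran [7] argue that $\theta$ is renormalised, and that a strong perturbation may delocalise the model even for $\zeta<\zeta_c$.

Neighbouring models do not settle these questions. The quantum sun model of avalanches [8,9] is expected to have a transition at $e^{-1/\zeta}=1/\sqrt2$ with exponent $\nu=1$ [10], while localisation has been proved only for $e^{-1/\zeta}<1/8$ [11]. Von Soosten and Warzel analysed the ultrametric ensemble rigorously by alternately doubling the spectrum and running Dyson Brownian motion [12]. We borrow that construction. Their ensemble has independent blocks and no extensive energy, and it is the extensive energy that controls the laws below.

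We answer both questions for the RM with Gaussian couplings, at every coupling strength.

- *A single scaling law.* The probe retains precisely the memory that energy conservation enforces on $\ell$ spins, where $\ell$ is the shortest of three lengths (Theorem 1).
- *A thermal critical point.* At $\zeta_c$ the autocorrelator is asymptotically $B/\log_2t$, and the probe obeys eigenstate thermalisation in mean square. No energy-dependent localisation length is needed.
- *A logarithmic correction to $\nu=1$.* On the localised side, thermalisation stops after $\frac12\xi\ln\xi$ spins. The order parameter is asymptotically $2B/(\xi\ln\xi)$.
- *No renormalisation.* Memory survives for every $\zeta<\zeta_c$. Near the transition, $\theta$ takes its first-order value exactly (Theorem 2).

Section II defines the model and states the theorems. Section III controls the addition of one l-bit, and Secs. IV and V prove the theorems. Section VI draws consequences and Sec. VII discusses the limits of the analysis. Four technical estimates are proved in the appendices.

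## II. Gaussian resonance model

### A. Set-up

#### 1. Hamiltonian

Spin $0$ is the probe, with $\sigma=\tau_0^z$. Spins $1,\dots,L$ are l-bits, ordered by their distance from it. We set

$$H_0=h\sigma,\qquad H_n=H_{n-1}+h_n\tau_n^z+V_n .\tag{1}$$

The field $h\ne0$ is fixed. The $h_n$ are independent standard Gaussians, which sets the unit of energy. The $V_n$ are independent GUE matrices on spins $0,\dots,n$, of dimension $N_n=2^{n+1}$. Their entries have variance $v_n^2$, where

$$v_n=J\,2^{-n}e^{-n/\xi},\qquad \frac1\xi=\frac1\zeta-\frac1{\zeta_c},\qquad \frac1{\zeta_c}=\frac{\ln2}{2},\tag{2}$$

and $J>0$ is arbitrary.

We write $\mathrm{tr}$ for the normalised trace, $|O|^2=\mathrm{tr}\,O^\dagger O$, and $\|O\|$ for the operator norm. Then $\mathbb E|V_n|^2=N_nv_n^2=2J^2e^{-2n/\zeta}$, so $\zeta$ is the localisation length. Ref. [6] counts two l-bits per unit of range, so our lengths are twice theirs.

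Up to a constant, the first-order probability of a resonance at range $n$ is

$$q_n=n^{-1/2}e^{-n/\xi}.$$

#### 2. Correlator

We study the time-averaged infinite-temperature correlator

$$\mathcal C_L(t)=\frac1t\int_0^\infty dt'\,e^{-t'/t}\,\mathbb E\,\mathrm{tr}\,\sigma(t')\sigma=\int\frac{S_L(\omega)\,d\omega}{1+\omega^2t^2},\tag{3}$$

where $S_L$ is the disorder-averaged spectral measure. It decreases with $t$, and $\mathcal C_L(\infty)$ is the order parameter. The limit $L\to\infty$ exists at finite $t$ because $\sum_n\mathbb E|V_n|<\infty$. For $L=t=\infty$ we take $L\to\infty$ first.

The overlap of the probe with the energy is $\mu_n=\mathrm{tr}\,\sigma H_n$. We define

$$B=\lim_{n\to\infty}\mathbb E\mu_n^2=h^2+\sum_{n\ge1}v_n^2/N_n .$$

### B. Results

**Theorem 1.** *Fix $h$ and $J$, and let $\zeta$ range over a compact subset of $(0,\infty)$. Put $\ell_\xi=\frac12\xi\ln\xi$ for $\zeta<\zeta_c$ and $\ell_\xi=\infty$ for $\zeta\ge\zeta_c$. Then*

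$$\mathcal C_L(t)=\frac{B+o(1)}{\ell},\qquad \ell=\min\Big\{L,\ \frac\zeta2\ln t,\ \ell_\xi\Big\},\tag{4}$$

*as $\ell\to\infty$, uniformly in $\zeta$, $L\le\infty$ and $t\le\infty$. If $\ell=\infty$, the correlator vanishes.*

**Theorem 2.** *For all $J$ and all $\zeta<\zeta_c$, $\mathcal C_\infty(\infty)>0$. Moreover, there is an absolute constant $\xi_0$ such that for each fixed $\xi\in[\xi_0,\infty)$, as $t\to\infty$,*

$$t^{-\theta-o(1)}\le\mathcal C_\infty(t)-\mathcal C_\infty(\infty)\le\frac{C\,t^{-\theta}}{\sqrt{\ln t}},\qquad\theta=\frac{\zeta_c}{\zeta_c+2\xi}=\frac1{1+\xi\ln2}.\tag{5}$$

Below, $p$ is an arbitrarily large integer. Positive constants $c,C$ may depend on $h$, $J$, $p$, the range of $\zeta$ and the auxiliary parameter $\delta$, but never on $n$. We use the standard GUE bound $\mathbb E\|V_n\|^p\le C(N_nv_n^2)^{p/2}$.

## III. Adding one l-bit

We follow the spectral weight of $\sigma$ in a frequency window that shrinks as l-bits are added. Two facts drive the analysis. Weight that leaves the window does not come back. Weight keeps leaving while the probe differs from its microcanonical value.

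### A. Flow of the low-frequency weight

Let $H$ have dimension $N$ and eigenvalues $E_a$, and put $\omega_{ab}=E_a-E_b$. With $w(x)=(1+x^2)^{-1}$ and $w_{ab}=w(\omega_{ab}/\eta)$, define

$$F(O,H,\eta)=\frac1N\sum_{ab}|O_{ab}|^2w_{ab},\qquad Y_a=\sum_bw_{ab}.$$

Thus $\mathcal C_L(t)=\mathbb EF(\sigma,H_L,1/t)$. The function $F^{1/2}$ is a seminorm in $O$, is bounded by $|O|$, and increases with $\eta$. We denote averages over levels by $\langle\cdot\rangle=N^{-1}\sum_a$.

Step $n$ is realised as

$$H_n(s)=H_{n-1}+h_n\tau_n^z+\mathcal B(s),\qquad 0\le s\le v_n^2,$$

where $\mathcal B$ is Hermitian Brownian motion [13] with $\mathbb E|d\mathcal B_{xy}|^2=ds$. Adding $h_n\tau^z_n$ doubles the spectrum, and does not change $F$ for an operator on the earlier spins.

For fixed $O$, the Itô drift of $F$ is

$$-\frac1{N\eta^2}\sum_{a\ne b}w_{ab}|O_{aa}-O_{bb}|^2-\frac1N\sum_{a\ne b}|O_{ab}|^2(Y_a+Y_b)\frac{\eta^2-\gamma_{ab}\omega_{ab}^2}{(\eta^2+\omega_{ab}^2)^2},\tag{6}$$

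with $0\le\gamma_{ab}\le2$. This is a frequency-resolved relative of the eigenvector moment flow [14].

To derive it, write $NF=\eta\,\mathrm{Re}\,\mathrm{Tr}(O^\dagger\mathcal RO)$ with $\mathcal R=(\eta-i[H,\cdot])^{-1}$. This superoperator multiplies $O_{ab}$ by $\mathcal R_{ab}=(\eta-i\omega_{ab})^{-1}$. Its drift is $-\mathcal R\,d\mathcal L\,\mathcal R\,d\mathcal L\,\mathcal R$, where $d\mathcal L=[d\mathcal B,\cdot]$. For any matrix $X$, contracting the increments gives

$$(d\mathcal L\,\mathcal R\,d\mathcal L\,X)_{ab}=\Big\{(\phi_a+\bar\phi_b)X_{ab}-\delta_{ab}\sum_k\frac{2w_{ak}}\eta X_{kk}\Big\}ds,\qquad\phi_a=\sum_k\mathcal R_{ak}.$$

Since $\mathrm{Re}\,\phi_a=Y_a/\eta$, the diagonal terms give the first sum in (6). An off-diagonal term contributes to $NF$

$$-|O_{ab}|^2\,\frac{(\eta^2-\omega_{ab}^2)(Y_a+Y_b)-2\eta^2\omega_{ab}\,\mathrm{Im}(\phi_a-\phi_b)}{(\eta^2+\omega_{ab}^2)^2}.$$

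Finally, $\phi_a-\phi_b=i\omega_{ab}\sum_k\mathcal R_{ak}\mathcal R_{bk}$ has modulus at most $|\omega_{ab}|(Y_a+Y_b)/2\eta^2$. This gives the range of $\gamma_{ab}$.

For $a\neq b$ we have $Y_aw_{ab}\le2(Y_a-1)$. Hence (6) is at most $12\|O\|^2\eta^{-2}\langle Y_a-1\rangle$ in modulus. If $O$ is determined by the earlier steps and $\|O\|\le O_*$, then

$$|\mathbb EF(O,H_n,\eta)-\mathbb EF(O,H_{n-1},\eta)|\le12\,O_*^2X_n(\eta),\tag{7}$$

where

$$X_n(\eta)=\int_0^{v_n^2}ds\;\mathbb E\Big\langle\sum_{b\ne a}\frac1{\eta^2+\omega_{ab}^2}\Big\rangle\le X_n(0).$$

### B. Crowding of levels

Let $m(z)=\mathrm{Tr}(H-z)^{-1}$ and $Z_a=\eta|m(E_a+i\eta)|\ge Y_a$. The natural frequency of step $n$ is

$$\Gamma_n=v_n+N_nv_n^2 .$$

It decreases geometrically, because $\Gamma_{n-1}/\Gamma_n\ge\min(\sqrt2e^{1/\zeta},e^{2/\zeta})>1$.

Appendix A shows that large clusters of levels are rare throughout the step:

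$$\mathbb E\langle Z_a^p\rangle\le C(\Gamma_n\eta/v_n^2)^p\qquad(\eta\ge v_n).\tag{8}$$

Appendix B shows that $X_n(0)$ decays exponentially for every $\zeta<\zeta_c$. For $0\le1/\xi\le1/\xi_0$, it also shows that

$$X_n(0)+\sup_s\mathbb E\langle Y_a-1\rangle\big|_{\eta=v_n}\le Cq_n,\qquad X_n(\eta)\le\frac{CN_nv_n^2}\eta\quad(v_n\le\eta\le v_1).\tag{9}$$

### C. Weight does not return to low frequency

Let the window shrink linearly by an amount $d$ during the step. We have

$$\partial_\eta F=\frac1N\sum_{ab}|O_{ab}|^2\frac{2\eta\,\omega_{ab}^2}{(\eta^2+\omega_{ab}^2)^2}.$$

By (6), the total drift is therefore at most

$$\frac1N\sum_{ab}|O_{ab}|^2\frac{2\omega_{ab}^2\,(Y_a+Y_b-\eta d/v_n^2)}{(\eta^2+\omega_{ab}^2)^2}\le\frac1N\sum_{ab}|O_{ab}|^2(\epsilon_a+\epsilon_b),\tag{10}$$

where $\epsilon_a=(Y_a-\eta d/2v_n^2)_+/2\eta^2$.

If the window stays above $\Gamma_n$, Eq. (8) gives $\int ds\,(\mathbb E\langle\epsilon_a^2\rangle)^{1/2}\le C(\Gamma_n/d)^p$. Hence, for $\eta\ge\Gamma_n$ and $O$ independent of $V_n$,

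$$\mathbb EF(O,H_n,\eta)\le\mathbb EF(O,H_n(0),\eta+d)+C(\Gamma_n/d)^p(\mathbb E\|O\|^4)^{1/2}.\tag{11}$$

We use the windows $\eta_n=\Lambda_n\Gamma_n$, with $\Lambda_n=n^\delta$ in Sec. IV and $\Lambda_n=e^{\delta n}$ in Sec. V. Here $\delta>0$ is small. For large $n$, the ratio $\eta_{n-1}/\eta_n$ exceeds a constant greater than one.

Apply (11) at every step $j>n$, with $d_j=\Lambda_j^{1/2}\Gamma_j$ and final window $\eta+\sum_{i>j}d_i$. For large $n$, any $L\ge n$, any $\eta\le\Gamma_n$, and $O$ determined by the first $n$ steps, this gives

$$\mathbb EF(O,H_L,\eta)\le\mathbb EF(O,H_n,\eta_n)+C\Lambda_n^{-p}(\mathbb E\|O\|^4)^{1/2}.\tag{12}$$

### D. Resonances drive the probe to its microcanonical value

Let $g$ be the probability density of $2h_n$. The smoothed density of states and the microcanonical polarisation are

$$\rho_n(E)=\mathrm{tr}\,g(E-H_n),\qquad f_n(E)=\frac{\mathrm{tr}\,\sigma g(E-H_n)}{\rho_n(E)}.$$

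In the eigenbasis of $H_n$, with window $\eta_n$, define

$$K_n=\mathbb EF(\sigma,H_n,\eta_n),\qquad D_n=\mathbb E\langle\rho_n(E_a)\Delta_a\rangle,$$

$$\Delta_a=(\sigma_{aa}-f_n(E_a))^2+\sum_{b\ne a}|\sigma_{ab}|^2w_{ab}.$$

We claim that, for large $n$,

$$K_n\le K_{n-1}-c\,\frac{N_nv_n^2}{\eta_n}D_{n-1}+C\Lambda_n^{-p}.\tag{13}$$

#### 1. Separating the matrix elements

Write $\eta=\eta_n$ and $\eta'=\eta_{n-1}$. The eigenstates of $H_n(0)$ are $x=(a,\pm)$, with energies $E_x=E_a\pm h_n$. An overline denotes the average over $V_n$ alone. The transition probabilities

$$P_{xy}=\eta\int_0^\infty dt\,e^{-\eta t}\,\overline{|\langle y|e^{-iH_nt}|x\rangle|^2}$$

form a stochastic matrix. It is symmetric, because the GUE is invariant under transposition.

The law of $V_n$ is also invariant under independent phase rotations of the states $|x\rangle$. This removes all cross terms except those between diagonal elements of $\sigma$, leaving

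$$N_n\overline{F(\sigma,H_n,\eta)}=\sum_x\sigma_{xx}^2-\frac12\sum_{xy}P_{xy}(\sigma_{xx}-\sigma_{yy})^2+\sum_{x\ne y}|\sigma_{xy}|^2\Pi_{xy},\tag{14}$$

where $\Pi_{xy}=N_n\overline{F(|x\rangle\langle y|,H_n,\eta)}$.

#### 2. Off-diagonal elements

We have two bounds on $\Pi_{xy}$. First, it is the time average of a product of two return amplitudes. Hence

$$\Pi_{xy}\le\tfrac12(P_{xx}+P_{yy})\le1-\tfrac12e_x,\qquad e_x=\sum_{y\ne x}P_{xy}.$$

Second, Eq. (10) with initial window $\eta''=(\eta+\eta')/2$ gives

$$\Pi_{xy}\le w(\omega_{xy}/\eta'')+\bar\epsilon_x+\bar\epsilon_y,\qquad\bar\epsilon_x=\overline{\int ds\sum_a|\langle a|x\rangle|^2\epsilon_a}.$$

Use the first bound when $\omega_{xy}^2/\eta'^2\le e_x/4$, and the second otherwise. Since $\eta'/\eta''$ exceeds a constant greater than one, in both cases

$$\Pi_{xy}\le(1-ce_x)\,w(\omega_{xy}/\eta')+\bar\epsilon_x+\bar\epsilon_y.\tag{15}$$

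As $\sum_y|\sigma_{xy}|^2=1$, the $\bar\epsilon$ terms contribute at most $C\Lambda_n^{-p}$ to $K_n$.

#### 3. Averaging over the new field

Call a level $a$ of $H_{n-1}$ *good* if $Z_a\le\eta^2/250v_n^2$ at window $\eta$. By (8), the expected fraction of bad levels is at most $C\Lambda_n^{-p}$.

Let $x=(a,\pm)$ and $y=(a',\mp)$, with $a$ and $a'$ good. Appendix C shows that

$$P_{xy}\ge v_n^2/4\eta^2\qquad\text{if }|E_x-E_y|\le\eta.\tag{16}$$

Over $h_n$, this resonance condition holds with probability at least $\eta\,g(E_a-E_{a'})$.

Insert (15) and (16) into (14). The resulting decrease of $F$ is at least $cN_nv_n^2/\eta$ times

$$\frac1{N_{n-1}^2}\sum_{a,a'\text{ good}}g(E_a-E_{a'})\Big\{(\sigma_{aa}-\sigma_{a'a'})^2+\sum_{b\ne a}|\sigma_{ab}|^2w(\omega_{ab}/\eta')\Big\}.$$

The summands are bounded, so restoring the bad levels costs $C\Lambda_n^{-p}$ on average. The $g$-weighted mean of $\sigma_{a'a'}$ is $f_{n-1}(E_a)$. Jensen's inequality in $a'$ then yields (13).

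#### 4. Relating the loss to the remaining weight

Let $W_a=\sum_b|\sigma_{ab}|^2w_{ab}\le1$, so that $K_n=\mathbb E\langle W_a\rangle$. Fix $A\ge1$.

Appendix D constructs an event of probability $1-O(n^{-2})$ on which $\rho_n(E)\ge c_A/\sqrt n$ for $|E|\le A\sqrt n$. Restricted to this event and these energies, $\mathbb E\langle f_n(E_a)^2\rangle\le(B+o(1))/n$.

Since $W_a\le(1+A)\Delta_a+(1+1/A)f_n(E_a)^2$, it follows that

$$K_n\le C_A\sqrt n\,D_n+\Big(1+\frac1A\Big)\frac{B+o(1)}n+\mathbb E\langle W_a\mathbf 1_{|E_a|>A\sqrt n}\rangle.\tag{17}$$

## IV. The scaling law

We now prove Theorem 1, taking $\Lambda_n=n^\delta$ with $0<\delta<1/8$.

### A. Upper bound

Restrict to $n\le(1-4\delta)\ell_\xi$. Then $N_nv_n=2Je^{-n/\xi}\ge cn^{-1/2+2\delta}$, as is seen by treating $n<\xi$ and $n\ge\xi$ separately when $\xi>0$. Consequently

$$\frac{N_nv_n^2}{\eta_n\sqrt n}\ge cn^{-1+\delta}.$$

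States in the tails of the spectrum rarely resonate, so we must control their weight. For this we use

$$Q_n=\mathbb E\langle E_a^4W_a\rangle=\mathbb EF(H_n^2\sigma,H_n,\eta_n).$$

The last term of (17) is at most $Q_n/A^4n^2$. Combining (13) and (17), for $n$ large depending on $A$,

$$K_n\le(1-r_n)K_{n-1}+r_n\Big\{\Big(1+\frac2A\Big)\frac Bn+\frac{2Q_{n-1}}{A^4n^2}\Big\},\qquad r_n=c_An^{-1+\delta}.\tag{18}$$

In $Q_n$, replacing the operator $H_n^2\sigma$ by $H_n(0)^2\sigma$ causes an exponentially small error. We then apply (11) and average over the field, using $\mathbb E(E\pm h_n)^4=E^4+6E^2+3$. The Cauchy–Schwarz inequality gives

$$Q_n\le Q_{n-1}+6\sqrt{K_{n-1}Q_{n-1}}+3K_{n-1}+n^{-10}.\tag{19}$$

First take $A=6$. Choose $n_0$ so that (18), (19) and $2/n\le r_n\le1$ hold for $n>n_0$. Choose $u\ge\max(1,4B)$ so that

$$K_n\le u/n,\qquad Q_n\le64un$$

hold at $n_0$. Both bounds then propagate by induction. Indeed, the increment in (19) is at most $52u$, and the braces in (18) are at most $u/2n$.

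Now take any $A$, keeping the same $u$. The braces in (18) are at most $\{(1+2/A)B+128u/A^4\}/n$. Iterate (18) over the last $\varepsilon n$ steps, which suppresses the initial value by $\exp(-c_A\varepsilon n^\delta)$. Letting $n\to\infty$, and then $\varepsilon\to0$ and $A\to\infty$, we obtain

$$K_n\le\frac{B+o(1)}n\qquad\text{uniformly for }n\le(1-4\delta)\ell_\xi.\tag{20}$$

Set $n_-=\lfloor(1-4\delta)\ell\rfloor$. Then $n_-\le L$, and $1/t\le2J^2e^{-2n_-/\zeta}\le\Gamma_{n_-}$ for large $\ell$. Equations (12) and (20) give $\mathcal C_L(t)\le(B+o(1))/n_-$. As $\delta$ is arbitrary, this is the upper bound in (4).

### B. Lower bound

The operator $H_n$ is conserved, and $|H_n|^2/n\to1$ in mean square. Expanding the square therefore gives

$$0\le\mathbb EF\Big(\sigma-\frac{\mu_n}nH_n,\,H_n,\eta\Big)=\mathbb EF(\sigma,H_n,\eta)-\frac{B+o(1)}n,\tag{21}$$

which is Mazur's bound [15].

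Set $n_+=\lceil(1+\delta)\ell\rceil$. If $L\le n_+$, Eq. (21) suffices. Otherwise there are two cases.

#### 1. Finite time, $\ell=\frac\zeta2\ln t$

Since $\ell_\xi\ge\ell\to\infty$, we have $1/\xi\le o(1)$. Hence $\Gamma_j\le Ce^{-(2-\delta/2)j/\zeta}$.

For $j>n_+$, Eq. (8) with $p=1$ gives $X_j(1/t)\le C\Gamma_jt$. These terms sum to at most $Ce^{-\delta\ell/\zeta}$. By (7) and (21), $\mathcal C_L(t)\ge(B-o(1))/n_+$.

#### 2. Finite correlation length, $\ell=\ell_\xi$

We show that the energy of the first $\ell$ spins is almost conserved for all time. Define the seminorm

$$\|O\|_0=(\mathbb EF(O,H_L,0))^{1/2},$$

and let $\Theta=\mu_{n_-}H_{n_-}/n_-$. Equations (12), (20) and (21) give $\|\sigma-\Theta\|_0^2=o(1/\ell)$. Also, $\mathbb E|\Theta|^2\ge(B-o(1))/\ell$.

Let $O$ be the operator $\mu_{n_-}H_{n_+}/n_-$ with its eigenvalues clipped to $[-A/\sqrt\ell,A/\sqrt\ell]$. A fourth-moment bound controls the clipping, and $n_+-n_-=O(\delta\ell)$. Thus

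$$\mathbb E|O-\Theta|^2\le C(A^{-2}+\delta)/\ell,$$

with $C$ independent of $A$ and $\delta$.

The operator $O$ commutes with $H_{n_+}$. By (7) and (9),

$$\|O\|_0^2\ge\mathbb E|O|^2-\frac{CA^2}\ell\sum_{j>n_+}q_j,\qquad\sum_{j>n_+}q_j\le\frac{C\xi e^{-\ell/\xi}}{\sqrt\ell}\le\frac C{\sqrt{\ln\xi}}\to0.$$

The triangle inequality now gives

$$\sqrt\ell\,\|\sigma\|_0\ge\sqrt B-C(A^{-2}+\delta)^{1/2}-o(1).$$

Since $\mathcal C_L(t)\ge\|\sigma\|_0^2$, letting $\delta\to0$ and $A\to\infty$ gives the lower bound.

All estimates are uniform in $L$, so they extend to $L=\infty$. This proves Theorem 1. ∎

## V. The localised phase

We now prove Theorem 2.

### A. Memory at every coupling

For $\zeta<\zeta_c$, Eqs. (7) and (21) give

$$\mathcal C_\infty(\infty)\ge\frac{B-o(1)}n-12\sum_{j>n}X_j(0).$$

The sum is exponentially small in $n$, so the right-hand side is positive for large $n$.

### B. Approach to the plateau

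Fix $\xi\ge\xi_0$.

For the upper bound, choose $n$ with $v_{n+1}<1/t\le v_n$. The difference $\mathcal C_n(t)-\mathcal C_n(\infty)$ is at most $\mathbb E\langle Y_a-1\rangle$ at window $v_n$. By (7) and (9),

$$\mathcal C_\infty(t)-\mathcal C_\infty(\infty)\le Cq_n+24\sum_{j>n}X_j(0)\le Cq_n\le\frac{Ct^{-\theta}}{\sqrt{\ln t}}.$$

For the lower bound, take $\Lambda_n=e^{\delta n}$. Equation (12) gives $K_n\ge\mathcal C_\infty(\infty)-Ce^{-p\delta n}$, so $K_n$ stays away from zero. The last term in (17) is at most $C/A^2$ by Chebyshev's inequality. Taking $A$ large, we find $D_n\ge c/\sqrt n$.

For large $p$ and $n$, Eq. (13) then yields

$$K_{n-1}\ge\mathcal C_\infty(\infty)+cq_ne^{-\delta n}.$$

Put $\eta=e^{2\delta n}v_n$, which exceeds $\eta_{n-1}$ for large $n$. By (7) and the second bound in (9),

$$\mathcal C_\infty(1/\eta)\ge K_{n-1}-12\sum_{j\ge n}X_j(\eta)\ge K_{n-1}-Ce^{-n/\xi-2\delta n}.$$

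Hence $\mathcal C_\infty(1/\eta)-\mathcal C_\infty(\infty)\ge e^{-n/\xi-2\delta n}$ for large $n$.

Since $\mathcal C_\infty$ is monotone in $t$, the decay exponent is at most

$$\frac{1/\xi+2\delta}{\ln2+1/\xi-2\delta}.$$

This tends to $\theta$ as $\delta\to0$, which proves Theorem 2. ∎

## VI. Consequences for spectral functions and eigenstates

### A. Corrections to $1/\omega$

For $\zeta\ge\zeta_c$, compare (3) with a sharp frequency window at the times $t=\omega^{-1}(\ln\omega^{-1})^{\pm1}$. Theorem 1 gives

$$\int_{|\omega'|\le\omega}S_\infty(\omega')\,d\omega'=\frac{2B+o(1)}{\zeta\ln(1/\omega)}.\tag{22}$$

This is the integrated form of $S_\infty(\omega)\simeq B/(\zeta|\omega|\ln^2|\omega|)$.

For $\xi_0\le\xi<\infty$, the weight in $0<|\omega'|\le\omega$ equals $\omega^{\theta+o(1)}$. The upper bound follows from (5) at $t=1/\omega$. For the lower bound take $t=\omega^{-1-\varepsilon}$. By the upper bound, frequencies above $\omega$ then contribute only $O(\omega^{\theta+2\varepsilon})$ to (3), which is negligible against (5).

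### B. Eigenstate thermalisation at the critical point

For $\zeta\ge\zeta_c$, combining (4) with (21) gives

$$\mathbb E\Big\langle\Big(\sigma_{aa}-\frac{\mu_LE_a}L\Big)^2\Big\rangle=o(1/L).\tag{23}$$

The eigenstate polarisation thus follows its microcanonical value, with fluctuations small compared with that value's typical size $L^{-1/2}$.

At $\zeta_c$ this happens even though the probability of a resonance at range $n$ vanishes as $n^{-1/2}$. Resonances are rare at each range, but their total number diverges.

## VII. Discussion

The discrepancy with Ref. [6] has a simple origin. There, a state loses all its polarisation at its first resonance. In fact, resonant partners share their energy, so a resonance only averages the polarisation over states of equal energy. Repeated resonances leave exactly the part of $\sigma$ that overlaps with the energy, and this is $B/\ell$. On the localised side the process stops when $\sum_{j>n}q_j\sim1$, which occurs at $n\simeq\frac12\xi\ln\xi$.

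Theorem 2 shows that the renormalisation proposed in Ref. [7] does not occur for Gaussian couplings. The proof uses the independence of different ranges and the unitary invariance of each $V_n$. It does not exclude such renormalisation for correlated or broadly distributed matrix elements. Likewise, it does not address the variant of Ref. [6] with an energy-dependent localisation length.

The results have four further limits.

1. They concern a perturbation at one location. They do not describe a chain perturbed at every site, or its rare regions.
2. The power law (5) is established only for $\xi\ge\xi_0$.
3. We control time-averaged correlators and integrated spectral weights, not their pointwise values.
4. The laws are asymptotic, and do not contradict the RM's account of short chains.

The Floquet model is a natural next target. It has no conserved energy to set a floor, so its critical exponent would require errors controlled relative to an exponentially small signal.

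## Appendix A: Moments of the local level density

We prove (8), together with a variant needed in Appendix B. The argument is a finite-$N$ version of the smoothing produced by free convolution with a semicircle law [16].

Write $v=v_n$, $R=v_{n-1}/v_n>\sqrt2$, and $m(E+i\eta)=\alpha+i\beta$. Let $Y_\eta(E)=\eta\beta$, so that $Y_a=Y_\eta(E_a)$.

### 1. One Brownian step

Itô's formula gives

$$dm=mm'\,ds-\sum_a(E_a-z)^{-2}d\mathcal B_{aa}.\tag{A1}$$

Thus $\beta$ has drift $\partial_E(\alpha\beta)$, and its quadratic variation grows at a rate at most $\beta/\eta^3$.

For $u\in\{0,2\}$ and $k\ge1$, define

$$I_k(s,\eta)=\frac{v^{k-1}}{\pi N}\,\mathbb E\int(\beta-u/v)_+^k\,dE .$$

Increasing $\eta$ convolves $\beta$ with a Poisson kernel, so $I_k$ decreases with $\eta$.

For $\Phi(\beta)=(\beta-u/v)_+^p$ with $p\ge3$, integration by parts and the relation $\partial_E\alpha=\partial_\eta\beta$ give

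$$\int\Phi'(\beta)\,\partial_E(\alpha\beta)\,dE=\int(\beta\Phi'-\Phi)\,\partial_\eta\beta\,dE=\partial_\eta\int\Big\{\frac{p-1}{p+1}(\beta-u/v)_+^{p+1}+\frac uv\Phi\Big\}dE.$$

Hence, for $\eta\ge v$,

$$\partial_sI_p\le\frac{p-1}{(p+1)v}\,\partial_\eta I_{p+1}+\frac C{v^2}(I_{p-1}+I_{p-2}).\tag{A2}$$

Introduce

$$M_n=I_{p+1}(v^2,v),\qquad\hat M_n=\sup_sI_{p+1}(s,v),\qquad U_n=\sup_s\frac{\mathbb E\int Y_v\mathbf 1_{Y_v>u}\,dE}{\pi Nv}.$$

For $k\le p$ and $\eta\ge v$, every $I_k$ is at most $\mathcal E=\varepsilon\hat M_n+C_\varepsilon U_n$.

We use (A2) twice. With $p+1$ in place of $p$, it shows that $I_{p+1}$ increases by at most $C\mathcal E$ over any part of the step. Integrated over $s\in[0,v^2]$ and $\eta\in[v,Rv]$, it shows that the $s$-average of $I_{p+1}(s,v)-I_{p+1}(s,Rv)$ is at most $C\mathcal E$. Together,

$$M_n\le I_{p+1}(0,Rv)+C\mathcal E,\qquad\hat M_n\le I_{p+1}(0,v)+C\mathcal E.$$

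Let $\tilde M_n=(\pi NRv)^{-1}\mathbb E\int(Y_{Rv}-u)_+^{p+1}dE$, evaluated at $s=0$. Then $I_{p+1}(0,Rv)\le R^{-p}\tilde M_n$ and $I_{p+1}(0,v)\le R\tilde M_n$. For small $\varepsilon$ we obtain

$$M_n\le(R^{-p}+C\varepsilon)\tilde M_n+C_\varepsilon U_n,\qquad\hat M_n\le C(\tilde M_n+U_n).\tag{A3}$$

These constants depend only on $p$, $\varepsilon$ and an upper bound on $R$.

### 2. Doubling the spectrum

At $s=0$, $Y_{Rv}$ is the sum of two copies of the previous function $Y$, shifted by $\pm h_n$. For $y,y'\ge0$,

$$(y+y'-u)_+^{p+1}\le(y-u)_+^{p+1}+(y'-u)_+^{p+1}+C(y^py'+yy'^p).$$

Averaging the cross terms over $h_n$ gives

$$\tilde M_n\le M_{n-1}+CN_nv_n\,\mathbb E\big(\|\rho_{n-1}\|_\infty\mathcal M_p\big),\qquad\mathcal M_p=\frac{\int Y^p\,dE}{\pi N_{n-1}v_{n-1}}.\tag{A4}$$

Here $\mathcal M_p$ is the $(p-1)$th moment of $Y$ under a probability measure, since $\mathcal M_1=1$.

### 3. Proof of (8)

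Take $u=0$, so that $U_n=1$. Use $\|\rho_{n-1}\|_\infty\le1$, the bound $\mathcal M_p\le\mathcal M_{p+1}^{1-1/p}$, and Young's inequality. With $a_n=1+N_nv_n=\Gamma_n/v_n$, Eqs. (A3) and (A4) give

$$M_n\le(R^{-p}+C\varepsilon)M_{n-1}+C_\varepsilon a_n^p.$$

Since $a_{n-1}\le\max(1,R/2)\,a_n$, the ratio $M_n/a_n^p$ obeys a contracting recursion for small $\varepsilon$. Therefore $\hat M_n\le Ca_n^p$. Monotonicity in $\eta$ then gives, for $\eta\ge v$,

$$\frac1{N\eta}\,\mathbb E\int Y_\eta^{p+1}dE\le C(a_n\eta/v)^p.\tag{A5}$$

If $|E-E'|\le\eta$, then

$$Y_\eta(E)\le3Y_\eta(E'),\qquad|m(E+i\eta)|\le4|m(E'+i\eta)|.\tag{A6}$$

The second bound follows from the first and $|m'|\le Y_\eta/\eta^2$.

At most $2Y_\eta(E)$ levels lie within $\eta$ of $E$. Hence

$$\sum_aZ_a^p\le\frac{4^p}\eta\int|\eta m|^{p+1}dE\le\frac C\eta\int Y_\eta^{p+1}dE.$$

The last step is M. Riesz's theorem that the Hilbert transform is bounded on $L^{p+1}$. With (A5) this proves (8) for $p\geq3$. Smaller $p$ follow from Hölder's inequality.

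## Appendix B: Close pairs of levels

Here $\zeta\le\zeta_c$, so $R\ge2$ and $a_n$ is bounded. Constants $c,C$ now depend only on an upper bound for $R$. Constants $C'$ may also depend on $h$, $J$ and the parameter $\Lambda$ below.

### 1. Clusters

Take $u=2$ and $p=4$ in Appendix A. To bound (A4), use the Cauchy–Schwarz inequality, $\mathcal M_4^2\le\mathcal M_7$, Eq. (A5) and Eq. (D1) below. This gives

$$M_n\le\tfrac12M_{n-1}+CU_n+C'q_n,\qquad\hat M_n\le C(M_{n-1}+U_n)+C'q_n.\tag{B1}$$

Furthermore,

$$Y_v\mathbf 1_{Y_v>2}\le Y_v^2-Y_v\le\sum_{a\ne b}w\Big(\frac{E-E_a}v\Big)w\Big(\frac{E-E_b}v\Big).$$

Integrating over $E$ gives $U_n\le2\sup_s\mathbb E\langle Y_a-1\rangle$ at window $v$.

### 2. A logarithmic pair energy

Define

$$\Xi(\eta)=\frac1N\sum_{a\ne b}\psi(\omega_{ab}),\qquad\psi(\omega)=\ln\Big(1+\frac{\eta^2}{\omega^2}\Big),\qquad\chi_a=\sum_{b\ne a}\omega_{ab}^{-2}.$$

Note that $\langle Y_a-1\rangle\le\Xi$ and $\partial_\eta\Xi=2\langle Y_a-1\rangle/\eta$.

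The levels obey Dyson's equation $dE_a=d\mathcal B_{aa}+\sum_{k\ne a}ds/\omega_{ak}$, and almost surely do not collide. As $\Xi\ge0$, stopping and Fatou's lemma justify the integrated inequalities below.

The drift of $N\Xi$ is

$$\sum_{a\ne b}\Big(-\frac{2w_{ab}^2}{\omega_{ab}^2}+\frac{2w_{ab}^2}{\eta^2}\Big)+2\sum_{a,b,k\text{ distinct}}\frac{w_{ab}}{\omega_{ak}\omega_{bk}}.$$

In the first sum we use $w_{ab}^2/\omega_{ab}^2\ge\omega_{ab}^{-2}-2w_{ab}/\eta^2$. We symmetrise the second sum. For $x+y+z=0$,

$$-\frac{xw(x)+yw(y)+zw(z)}{xyz}=\Big(3+\frac{x^2+y^2+z^2}2\Big)w(x)w(y)w(z).$$

The right-hand side is at most $w(x)w(y)+w(y)w(z)+w(z)w(x)$. The three-level term is therefore at most $2\eta^{-2}\sum_a(Y_a-1)^2$. So the drift of $\Xi$ is at most

$$-2\langle\chi_a\rangle+6\eta^{-2}\langle Y_a(Y_a-1)\rangle.$$

Let the window shrink linearly by $d\ge\Lambda v$, with $\Lambda\ge72$, while staying above $v$. Half of the resulting decrease of $\Xi$ absorbs the positive term for all levels with $Y_a\le\eta d/6v^2$. For the remaining levels, (A6) gives

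$$\mathbb E\langle Y_a^2\mathbf 1_{Y_a>\eta d/6v^2}\rangle\le\frac9{N\eta}\,\mathbb E\int Y_\eta^3\,\mathbf 1_{v\beta>\Lambda/18}\,dE\le\frac{C\eta^2}{v^2\Lambda^2}\hat M_n.$$

Thus

$$\frac d{ds}\mathbb E\Xi\le-2\mathbb E\langle\chi_a\rangle-\frac d{\eta v^2}\mathbb E\langle Y_a-1\rangle+\frac{C\hat M_n}{\Lambda^2v^2}.\tag{B2}$$

Doubling the spectrum creates pairs between the two copies. Since $\int\psi\,d\omega=2\pi\eta$, Eq. (D1) shows that these add at most $C'N_n\eta/\sqrt n$ to $\mathbb E\Xi$.

### 3. Proof of (9)

Let the window pass from $\Lambda v_{n-1}$ to $\Lambda v_n$, with $\Lambda$ constant. Denote the final value of $\mathbb E\Xi$ by $\Xi_n$.

Here $d/\eta\ge1/2$. Separating pairs with $|\omega_{ab}|\ge\eta$ from the rest also gives

$$\Xi\le C\ln\Lambda\,\langle Y_a-1\rangle+v^2\langle\chi_a\rangle.$$

Integrating (B2) therefore yields

$$\Xi_n\le e^{-c/\ln\Lambda}\,\Xi_{n-1}+C\Lambda^{-2}\hat M_n+C'q_n,\tag{B3}$$

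$$\max\Big\{X_n(0),\ \sup_s\mathbb E\Xi(v),\ \tfrac12U_n\Big\}\le\Xi_{n-1}+C\Lambda^{-2}\hat M_n+C'q_n.\tag{B4}$$

For large $\Lambda$, Eqs. (B1) and (B4) give $\hat M_n\le C(M_{n-1}+\Xi_{n-1})+C'q_n$. Consequently, $z_n=\Xi_n+M_n/\Lambda$ satisfies

$$z_n\le\Big(e^{-c/\ln\Lambda}+\frac C\Lambda\Big)\Xi_{n-1}+\Big(\frac12+\frac C\Lambda\Big)\frac{M_{n-1}}\Lambda+C'q_n.$$

For a sufficiently large fixed $\Lambda$, this reads $z_n\le e^{-\kappa}z_{n-1}+C'q_n$ with $\kappa>0$. The initial value $z_0$ is finite because $h\ne0$. Hence $X_n(0)$ decays exponentially for every $\zeta<\zeta_c$.

For $\xi\ge1$ we have $R\le2e$, so $\kappa$ is an absolute constant. Put $\xi_0=\max(1,2/\kappa)$. For $\xi\ge\xi_0$, the recursion gives $z_n\le C'q_n$. The same bound then holds for $\hat M_n$ and for (B4). This proves the first part of (9).

For the second part, let $j\le n$ be the first index with $v_j\le\eta$. We have $\Xi(\lambda\eta)\le\lambda^2\Xi(\eta)$ for $\lambda\ge1$. So during step $j$, $\mathbb E\Xi\le C'q_j\le C'N_j\eta$ at any window of order $\eta$.

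At each later step $k$, use the final window $\eta+\Lambda\sum_{i>k}v_i$, which is again of order $\eta$. The doubling term and the error in (B2) together add at most $C'N_k\eta$. Summing over $k\le n$ gives $\sup_s\mathbb E\langle Y_a-1\rangle\le C'N_n\eta$ during step $n$. Multiplying by $v_n^2/\eta^2$ proves the claim.

## Appendix C: Transition probability of a resonant pair

We prove (16). Put $\varepsilon=1/50$, $v=v_n$, $z=E_x+i\eta$ and $G=(H_n(s)-z)^{-1}$. For large $n$ we have $v\le\varepsilon\eta$.

The Cauchy–Schwarz inequality in time gives $P_{xy}\ge\eta^2\,\overline{|G_{yx}|^2}$ at $s=v^2$. A second application, followed by Gaussian integration by parts, gives

$$\overline{|G_{yx}|^2}\ge v^{-2}\big|\overline{(V_n)_{xy}G_{yx}}\big|^2=v^2\big|\overline{G_{xx}G_{yy}}\big|^2.\tag{C1}$$

At $s=0$ we have $|G_{xx}G_{yy}|\ge1/(\sqrt2\eta^2)$. It remains to show that these entries change little during the step.

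Since $a$ and $a'$ are good, (A6) gives initially

$$|m(z)|\le(Z_a+4Z_{a'})/\eta\le\varepsilon\eta/v^2.$$

Stop the flow if $|m(z)|$ reaches $2\varepsilon\eta/v^2$. Until then, use (A1) and $|m'|\le|m|/\eta$. The accumulated drift of $m$ is at most $4\varepsilon^2\eta/v^2$, and its martingale part has mean square at most $2\varepsilon/\eta^2$. By Chebyshev's inequality, the probability of stopping is at most $8v^4/\varepsilon\eta^4\le8\varepsilon^3$.

Next, $dG=mG^2\,ds-G\,d\mathcal B\,G$. Before stopping, a diagonal entry drifts by at most $2\varepsilon/\eta$. Its martingale part has root mean square at most $v/\eta^2\le\varepsilon/\eta$. Including the stopped paths, its mean absolute change is at most $4\varepsilon/\eta$.

Hence

$$\big|\overline{G_{xx}G_{yy}}\big|\ge\frac{2^{-1/2}-8\varepsilon}{\eta^2}>\frac1{2\eta^2},$$

and (16) follows from (C1).

## Appendix D: Density of states and microcanonical polarisation

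For $j<n$, write $H_n=H_j+H'+V'$, with $H'=\sum_{j<i\le n}h_i\tau_i^z$ and $V'=\sum_{j<i\le n}V_i$. The Fourier transform of $g$ is $e^{-2k^2}$.

By Duhamel's formula,

$$|\mathrm{tr}\,e^{ikH_n}|\le\prod_{j<i\le n}|\cos kh_i|+|k|\,|V'|.$$

Take $j=\lfloor n/2\rfloor$ and use $\mathbb E\cos^2kh_i=(1+e^{-2k^2})/2$. Fourier inversion and Minkowski's inequality give

$$(\mathbb E\|\rho_n\|_\infty^2)^{1/2}\le C(n+1)^{-1/2}.\tag{D1}$$

Now take $j=\lceil n^{1/10}\rceil$. By Markov's inequality and standard concentration bounds, the following hold together with probability $1-O(n^{-2})$. In each, $i$ ranges over $j<i\le n$.

- $|V'|\le n^{-10}$ and $|H_j|^2\le n^{1/4}$.
- $|\sum_ih_i^2-n|\le n^{3/4}$ and $\max_i|h_i|\le n^{1/8}$.
- At least $n/10$ of the $|h_i|$ lie in $[\frac12,1]$.
- $\int_{|k|\ge1}(1+k^2)e^{-2k^2}\prod_i|\cos kh_i|\,dk\le n^{-10}$.

On this event, $\prod_i\cos(kh_i/\sqrt n)\to e^{-k^2/2}$ locally uniformly. Also, $\prod_i|\cos kh_i|\le e^{-nk^2/80}$ for $|k|\le1$.

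Let $\tilde g(E)=\mathrm{tr}\,g(E-H')$, and let $\varphi$ be the standard Gaussian density. Dominated convergence gives, uniformly in $y$,

$$\tilde g^{(r)}(y\sqrt n)=n^{-(r+1)/2}\big(\varphi^{(r)}(y)+o(1)\big),\qquad r=0,1,2.$$

Up to $O(n^{-10})$, we have $\rho_n(E)=\mathrm{tr}\,\tilde g(E-H_j)$ and $\rho_nf_n=\mathrm{tr}\,\sigma\tilde g(E-H_j)$. Expand in $H_j$, using $\mathrm{tr}\,\sigma=0$. For $|E|\le A\sqrt n$,

$$\rho_n(E)=\frac{\varphi(E/\sqrt n)+o(1)}{\sqrt n},\qquad f_n(E)=\frac{\mu_jE}n+\frac{(1+|\mu_j|)\,o(1)}{\sqrt n}.$$

On the same event $\langle E_a^2\rangle=n(1+o(1))$, and $\mathbb E\mu_j^2\le B$. These facts give the two bounds used in (17).

## References

[1] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[3] *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679.

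[4] S. Gopalakrishnan, M. Müller, V. Khemani, M. Knap, E. Demler and D. A. Huse, Phys. Rev. B **92**, 104202 (2015).

[5] S. J. Garratt, S. Roy and J. T. Chalker, arXiv:2107.12387.

[6] P. J. D. Crowley and A. Chandran, *A constructive theory of the numerically accessible many-body localized to thermal crossover*, arXiv:2012.14393.

[7] C. Vanoni, D. M. Long and A. Chandran, *Resonance Proliferation Across Localization Transitions*, arXiv:2605.05445.

[8] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[9] J. Šuntajs and L. Vidmar, arXiv:2203.08844.

[10] R. Świętek, M. Hopjan, C. Vanoni, A. Scardicchio and L. Vidmar, arXiv:2412.15331.

[11] W. De Roeck and A. Hannani, *Many-body Localization and Poisson Statistics in the Quantum Sun model*, arXiv:2506.13511.

[12] P. von Soosten and S. Warzel, arXiv:1705.00923 and arXiv:1811.10517.

[13] F. J. Dyson, J. Math. Phys. **3**, 1191 (1962).

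[14] P. Bourgade and H.-T. Yau, Commun. Math. Phys. **350**, 231 (2017).

[15] P. Mazur, Physica **43**, 533 (1969).

[16] P. Biane, Indiana Univ. Math. J. **46**, 705 (1997).
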